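\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[On $\gamma$-hyperelliptic semigroups]{A short proof of Torres'
characterizations of $\gamma$-hyperelliptic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Torres characterized the $\gamma$-hyperelliptic numerical semigroups of large
genus by a single non-gap, and also by their weight. We derive these
characterizations, under the same hypotheses on the genus, from one termwise
lower bound for the non-gaps. The proof is self-contained; in particular it
does not use Freiman's theorem.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $H\subseteq\mathbb N=\{0,1,2,\dots\}$ be a numerical semigroup with gaps
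$\ell_1<\dots<\ell_g$, $g\ge1$, and elements $0=m_0<m_1<\cdots$. Write $\rho$
for the number of even gaps and $w(H):=\sum_{i=1}^g(\ell_i-i)$ for the weight.

\begin{definition}
For $\gamma\in\mathbb N$, one says that $H$ is \emph{$\gamma$-hyperelliptic} if
exactly $\gamma$ even numbers of $[2,4\gamma]$ lie in $H$, and
$m_{\gamma+1}=4\gamma+2$.
\end{definition}

The model is the Weierstrass semigroup at a ramification point of a double
covering of a curve of genus $\gamma$ \cite{To0}. Torres \cite{To} (see also
\cite{To1}) proved that for an arbitrary $H$ of large genus the following
properties are equivalent, where $k:=[(g-1)/2]$:
\begin{itemize}
\item[($P_1$)] $H$ is $\gamma$-hyperelliptic.
\item[($P_2$)] $m_{2\gamma+1}=6\gamma+2$.
\item[($P_3$)] $m_{k-\gamma}=2k$.
\item[($P_4$)] $\binom{g-2\gamma}{2}\le w(H)<\binom{g-2\gamma+2}{2}$.
\end{itemize}
His hypothesis is $g\ge6\gamma+4$ for $(P_2)$; it is $g=6\gamma+5$ or
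$g\ge6\gamma+7$ for $(P_3)$; and for $(P_4)$ it is
\begin{equation}\label{genus}
g\ge\begin{cases}
1,\ 11,\ 23,\ 34,\ 44,\ 56,\ 65 & \text{for }\gamma=0,1,\dots,6
\text{ respectively},\\
\gamma^2+4\gamma+3 & \text{for }\gamma\ge7.
\end{cases}
\end{equation}
For the sharpness of these hypotheses see \cite[Remarks 2.9 and 3.2.4]{To}. The
cases $\gamma=1,2$ go back to Kato \cite{K2} and Garcia \cite{G}.

The proof in \cite{To} rests on Freiman's inverse theorem for sumsets
\cite[Thm.~1.10]{Fre}. For $(P_4)$ it also needs a long estimate of
$\sum m_i$, with cases according to $g$ modulo $6$, an auxiliary index and the
values of $m_1,m_2$ \cite[Lemma 3.1.4]{To}. The related later results that we
know use Freiman's theorem again \cite[Lemma 12]{BA}, or build on Torres'
results \cite{CFM}.

Our aim is a short proof of all the equivalences, with the same hypotheses and
with nothing quoted. We distinguish two cases. If $g\ge4\rho$, the non-gaps up
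to $g$ are even and everything can be computed directly. If $g<4\rho$, we show
that
$$
m_i\ge\min\{3i,\ (g+3i-1)/2\}\qquad(1\le i\le g),
$$
with a possible loss of one unit when $3i=g$. This excludes $(P_2)$ and $(P_3)$
at once, and summing it over $i$ excludes $(P_4)$. The bound is proved by
looking at the first index where it fails. There $m_i-m_{i-1}\le2$, and this
extra information lets a direct argument take the place of Freiman's theorem.

That argument (Lemma \ref{double}) uses known ideas. The inequality
$m_{3i-1}\le2m_i$, and the suggestion to work modulo $m_i$, are due to Torres
\cite[Corollary 2.6 and Remark 2.8]{To}. The transformation of pairs of sets is
Dyson's \cite{D}, used as in the classical addition theorems for abelian groups
\cite{M}. The count inside one coset is modelled on the proof by Lev and
Smeliansky \cite{LS} of Freiman's theorem from Kneser's.

In \S1 we prove the elementary facts needed. In \S2 we obtain the termwise
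bound and $(P_1)\Leftrightarrow(P_2)\Leftrightarrow(P_3)$, and in \S3 the
equivalence $(P_1)\Leftrightarrow(P_4)$. We have nothing to add to the
application to curves made in \cite[\S3.3]{To}.

\section{Preliminaries}
The \emph{non-gaps} of $H$ are $m_1,m_2,\dots$, and $[x]$ is the integer part of
$x$. There are $m_i-i$ gaps below $m_i$, hence $g+i-m_i$ above it. The first
lemma is classical (cf.\ \cite[Thm.~1.1]{O}); in it we allow $g=0$.

\begin{lemma}\label{cliff}
\begin{itemize}
\item[(i)] $2i\le m_i\le g+i$ for $i\le g$, and $m_i=g+i$ for $i\ge g$.
\item[(ii)] If $2\notin H$, then $m_i>2i$ for $1\le i\le g-2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If no gap exceeds $m_i$, then $m_i=g+i$. Otherwise let $\ell$ be the first
gap above $m_i$. The numbers $\ell-m_1,\dots,\ell-m_i$ are gaps below $\ell$,
hence below $m_i$. Thus $i\le m_i-i<g$.

(ii) Suppose that $m_i=2i$. There are $g-i\ge2$ gaps above $m_i$; let
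$\ell<\ell'$ be the first two. The $i+1$ gaps up to $\ell$ are
$\ell-m_i<\dots<\ell-m_0$. The $i$ gaps $\ell'-m_i<\dots<\ell'-m_1$ are among
them and exceed $\ell-m_i$. Hence $\ell'-m_j=\ell-m_{j-1}$ for $1\le j\le i$. So
$m_j-m_{j-1}$ is constant, $m_i=im_1$, and $m_1=2$.
\end{proof}

Let $0=f_0<f_1<\cdots$ be the even elements of $H$. Their halves form a
semigroup of genus $\rho$, so that
\begin{equation}\label{even}
4j\le f_j\le2j+2\rho\quad(j\le\rho),\qquad f_j=2j+2\rho\quad(j\ge\rho).
\end{equation}
Since $m_g=2g$, all gaps are below $2g$, and exactly $\rho$ odd numbers below
$2g$ are non-gaps. Call them $u_\rho<\dots<u_1$. Then
\begin{equation}\label{odd}
2g+1-f_j\le u_j\le2g+1-2j\qquad(1\le j\le\rho).
\end{equation}
The upper bound is clear. For the lower one, note that
$u_j+f_0,\dots,u_j+f_j$ are $j+1$ odd non-gaps, whereas $[u_j,2g]$ contains
only $j$ such numbers. (For $j=\rho$ this argument is in
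\cite[Corollary 2.2]{BT}.) In particular every odd non-gap is at least
$2g+1-4\rho$, and so
\begin{equation}\label{small}
\text{if $g\ge4\rho$, then all non-gaps in $[1,g]$ are even.}
\end{equation}

\begin{lemma}[cf.\ {\cite[\S\S0--1]{To}}]\label{rho}
Let $g\ge4\gamma+1$. Then $H$ is $\gamma$-hyperelliptic if and only if
$\rho=\gamma$.
\end{lemma}
\begin{proof}
If $H$ is $\gamma$-hyperelliptic, then $f_{\gamma+1}=4\gamma+2<4(\gamma+1)$. By
\eqref{even} we get $\gamma+1>\rho$, and then $\rho=\gamma$. If $\rho=\gamma$,
then $f_\gamma=4\gamma$, $f_{\gamma+1}=4\gamma+2$, and the odd non-gaps are at
least $2g+1-4\gamma\ge4\gamma+3$.
\end{proof}

The hypotheses of each theorem below imply $g\ge4\gamma+1$. Therefore
``$\gamma$-hyperelliptic'' may be read as $\rho=\gamma$, and
``$t$-hyperelliptic for some $t\le\gamma$'' as $\rho\le\gamma$.

\section{Characterization by non-gaps}
The next two statements comprise \cite[Theorems 2.1--2.4]{To}.

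\begin{theorem}\label{P2}
Let $\gamma\in\mathbb N$, and if $\gamma\ge1$ assume $g\ge6\gamma+4$. Then:
\begin{itemize}
\item[(i)] $H$ is $t$-hyperelliptic for some $t\le\gamma$ $\iff$
$m_{2\gamma+1}\le6\gamma+2$.
\item[(ii)] $H$ is $\gamma$-hyperelliptic $\iff$ $m_{2\gamma+1}=6\gamma+2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{P3}
Let $\gamma\in\mathbb N$, and $g=6\gamma+5$ or $g\ge6\gamma+7$. Put
$k:=[(g-1)/2]$ and $r:=k-\gamma$. Then:
\begin{itemize}
\item[(i)] $H$ is $t$-hyperelliptic for some $t\le\gamma$ $\iff$ $m_r\le2k$
$\iff$ $m_r\le g-1$.
\item[(ii)] $H$ is $\gamma$-hyperelliptic $\iff$ $m_r=2k$ $\iff$
$m_r\le g-1<m_{r+1}$.
\end{itemize}
\end{theorem}

The following lemma is all the additive number theory that we need.

\begin{lemma}\label{double}
Let $1\le i\le g$. If $m_i-m_{i-1}\le2$ and one of $m_1,\dots,m_i$ is odd, then
$m_{3i-1}\le2m_i$.
\end{lemma}
\begin{proof}
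Put $n:=m_i$, $e:=m_{i-1}$, and regard $A:=\{m_0,\dots,m_{i-1}\}$ as a subset of
$\mathbb Z_n$. Each class in $A+A$ contains an element of $H\cap(n,2n]$, so it is
enough to show that $|A+A|\ge2i-1$. As $n\ge2i$, we may assume that
$A+A\ne\mathbb Z_n$.

Choose a set $X$ of least cardinality such that
\begin{equation}\label{X}
e\in X\subseteq A,\qquad |X+A|-|X|\le|A+A|-|A|.
\end{equation}
Let $Y:=\mathbb Z_n\setminus(X+A)$, which is not empty, and let $S$ be the
subgroup generated by $X-e$. For $y\in Y$ consider
$$
X':=X\cap(y+e-Y),\qquad Y':=Y\cup(y+e-X).
$$
Then $e\in X'$. The reflection $z\mapsto y+e-z$ maps $X'$ onto $Y\cap(y+e-X)$,
so $|X'|+|Y'|=|X|+|Y|$. Moreover $X'+A$ misses $Y'$, because an equation
$(y+e-y')+a=y+e-x$ with $y'\in Y$, $a\in A$, $x\in X$ would give $y'=x+a$.
Therefore
$$
|X'+A|-|X'|\le n-|Y'|-|X'|=|X+A|-|X|.
$$
By minimality $X'=X$, and hence $Y'=Y$. Thus $y+e-X\subseteq Y$ for all
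$y\in Y$. So $Y$ and its complement $X+A$ are unions of cosets of $S$. In
particular $e+A+S\subseteq X+A$, and
\begin{equation}\label{AS}
|A+S|\le|X+A|<n.
\end{equation}

Now $e\equiv-1$ or $-2\pmod n$. Either $e$ generates $\mathbb Z_n$, or $n$ is
even, $e$ generates the even classes, and $A$ contains both $0$ and an odd
number. In both cases $A+\langle e\rangle=\mathbb Z_n$. By \eqref{AS}, then,
$A+S$ is not stable under adding $e$. So there is $a\in A$ for which the coset
$a+e+S$ misses $A$.

Put $B:=A\cap(a+S)$, and add $B$ and $X$ \emph{as sets of integers}. This gives
at least $|B|+|X|-1$ elements of $H\cap[0,2n)$, all with class in $a+e+S$. None
of them is below $n$, since $H\cap[0,n)=A$. Hence they are distinct modulo $n$,
and $|S|\ge|B|+|X|-1$. It follows that
$$
|X+A|\ge|A+S|\ge|A|-|B|+|S|\ge|A|+|X|-1,
$$
and \eqref{X} yields $|A+A|\ge2|A|-1=2i-1$.
\end{proof}

For $i\ge0$ define
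$$
\lambda_i:=\begin{cases}
3i&\text{if }3i<g,\\
g-1&\text{if }3i=g,\\
(g+3i-1)/2&\text{if }3i>g.
\end{cases}
$$
Observe that $\lambda_i-\lambda_{i-1}\le3$ and
$\lambda_i\le\min\{3i,(g+3i)/2\}$.

\begin{lemma}\label{main}
Let $g<4\rho$. Then:
\begin{itemize}
\item[(i)] $m_i\ge\lambda_i$ for $0\le i\le g$.
\item[(ii)] If $3\notin H$, then $m_i>3i$ for $1\le i\le(g-5)/3$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\rho\ge1$, we have $2\notin H$. In each part let $i$ be the first index
at which the assertion fails; then $i\ge1$ in (i), and $i\ge2$ in (ii). The
asserted bound grows by at most $3$ from $i-1$ to $i$, so $m_i-m_{i-1}\le2$. If
$m_1,\dots,m_i$ were all even, \eqref{even} would give
$$
m_i=f_i\ge\min\{4i,\ 2i+2\rho\}\ge\min\{4i,\ 2i+g/2\},
$$
and the assertion would hold at $i$. Hence Lemma \ref{double} applies, and
$2m_i\ge m_{3i-1}$.

(i) By Lemma \ref{cliff}, $m_{3i-1}$ is at least $6i-1$, $2g-2$ or $g+3i-1$
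according as $3i<g$, $3i=g$ or $3i>g$. As $m_i$ is an integer, we get
$m_i\ge\lambda_i$, a contradiction.

(ii) Using (i), $i\ge2$ and $g\ge3i+5$, we reach the contradiction
\[
6i\ge2m_i\ge\lambda_{3i-1}\ge\min\{9i-4,\ (g+9i-4)/2\}>6i.\qedhere
\]
\end{proof}

\begin{corollary}\label{test}
Let $x\le g$ be an integer and $i:=[x/2]-\gamma$. Assume that $i>\gamma$ and
$x<\lambda_i$. Then $m_i\le x$ if and only if $\rho\le\gamma$, and in that case
$m_i=2i+2\rho$.
\end{corollary}
\begin{proof}
Each of the two conditions implies $g\ge4\rho$: the first by Lemma
\ref{main}(i), the second because $g\ge2i+2\gamma>4\gamma$. So by \eqref{small}
we may replace $m_i$ by $f_i$, and apply \eqref{even}. If $\rho\le\gamma$, then
$f_i=2i+2\rho\le x$. If $\rho>\gamma$, then
$f_i\ge\min\{4i,2i+2\rho\}\ge2i+2\gamma+2>x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P2}]
For $\gamma=0$ all the conditions say that $2\in H$. For $\gamma\ge1$ apply
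Corollary \ref{test} with $x=6\gamma+2$. Here $i=2\gamma+1$ and $3i<g$, so that
$\lambda_i=x+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P3}]
The hypothesis on $g$ says that $3r>g$, whence $r>\gamma$ and $\lambda_r\ge g$.
Corollary \ref{test}, with $x=2k$ and with $x=g-1$, gives (i). It also shows that
$m_r=2k-2(\gamma-\rho)$ when $\rho\le\gamma$, which is the first equivalence in
(ii). Finally, let $\rho\le\gamma$. By \eqref{small}, $m_{r+1}\le g-1$ if and
only if $f_{r+1}=2k+2-2(\gamma-\rho)$ is at most $g-1$, that is, if and only if
$\rho<\gamma$.
\end{proof}

\section{Characterization by the weight}
\subsection{Two estimates}
The weight counts the pairs formed by a non-gap and a larger gap. Hence
\begin{equation}\label{w}
w(H)=\sum_{i=1}^g(g+i-m_i).
\end{equation}

\begin{lemma}[{\cite[Lemma 3.1.2]{To}}]\label{few}
If $g\ge2\rho$, then
$$
\binom{g-2\rho}{2}\le w(H)\le\binom{g-2\rho}{2}+2\rho^2.
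$$
\end{lemma}
\begin{proof}
The numbers $m_1,\dots,m_g$ are the $f_j$ and $u_j$ with $1\le j\le\rho$,
together with the $f_j=2j+2\rho$ with $\rho<j\le g-\rho$. Substituting in
\eqref{w} we find
$$
w(H)=\binom{g-2\rho}{2}+\sum_{j=1}^{\rho}(2g+1+2\rho-f_j-u_j).
$$
By \eqref{even} and \eqref{odd}, each term of the sum lies in $[0,2\rho]$.
\end{proof}

The next lemma takes the place of \cite[Lemma 3.1.4]{To}. Weights of semigroups
containing $3$ were computed by Kato \cite[Lemma 6]{K1}.

\begin{lemma}\label{many}
If $9\le g<4\rho$, then $w(H)\le g(g-1)/3$. If moreover $g\equiv2\pmod3$, then
$w(H)\le g(g-2)/3+2$.
\end{lemma}
\begin{proof}
Suppose that $3\in H$. The gaps are $1,4,\dots,3a-2$ and $2,5,\dots,3b-1$, where
$a+b=g$. So $w(H)=a^2-ab+b^2-a$, that is,
$$
3w(H)=g(g-1)-(2a-b)(2b+1-a).
$$
The last two factors are non-negative, because $2(3a+1)$ and $2(3b+2)$ belong to
$H$. They equal $3a-g$ and $3b+1-g$, and their sum is $g+1$. If
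$g\equiv2\pmod3$, neither vanishes, so their product is at least $g$. Both
assertions follow.

Suppose that $3\notin H$, and write $g=3q+s$ with $s\in\{0,1,2\}$. By Lemma
\ref{main}(ii), $m_i\ge3i+1$ for $1\le i\le q$, except possibly when
$g-4\le3i\le g$. By Lemma \ref{main}(i), the total shortfall at these indices is
at most $1+2$, $1+1$ or $1$ for $s=0,1,2$ respectively, that is, at most $3-s$.
For $q<i\le g$ the same lemma gives $g+i-m_i\le[(g-i+1)/2]$. Therefore
\begin{align*}
w(H)&\le\sum_{i=1}^q(g-2i-1)+3-s+\sum_{j=1}^{g-q}[j/2]\\
&\le q(g-q-2)+3-s+\frac{(g-q)^2}{4}
=\frac{g(g-2)}{3}+3-\frac{s(s+4)}{12}.
\end{align*}
This is at most $g(g-1)/3$ for $g\ge9$, and it equals $g(g-2)/3+2$ for $s=2$.
\end{proof}

\subsection{The equivalence of $(P_1)$ and $(P_4)$}
We can now prove \cite[Theorems 3.2.1 and 3.2.2]{To}.

\begin{theorem}\label{P4a}
Let $\gamma\in\mathbb N$ and let $g$ satisfy \eqref{genus}. Then $H$ is
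$t$-hyperelliptic for some $t\le\gamma$ if and only if
$w(H)\ge\binom{g-2\gamma}{2}$.
\end{theorem}

\begin{theorem}\label{P4b}
Under the same hypothesis, these conditions are equivalent:
\begin{itemize}
\item[(i)] $H$ is $\gamma$-hyperelliptic.
\item[(ii)] $\binom{g-2\gamma}{2}\le w(H)\le\binom{g-2\gamma}{2}+2\gamma^2$.
\item[(iii)] $\binom{g-2\gamma}{2}\le w(H)<\binom{g-2\gamma+2}{2}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{P4a}]
If $\rho\le\gamma$, Lemma \ref{few} gives $w(H)\ge\binom{g-2\gamma}{2}$. Let
$\rho>\gamma$; we show that $w(H)<\binom{g-2\gamma}{2}$. For $\gamma=0$ this
follows from \eqref{w}, since $m_i\ge2i$ and $m_1>2$. So let $\gamma\ge1$. Then
\eqref{genus} implies $g\ge11$ and $g\ge\gamma^2+4\gamma+3$.

\smallskip
\noindent Case 1: $g\ge4\rho$. Put $W(t):=\binom{g-2t}{2}+2t^2$. For $t\le g/4$
we have $W(t)-W(t-1)=8t-2g-3<0$. Hence, by Lemma \ref{few},
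$$
w(H)\le W(\rho)\le W(\gamma+1)
=\binom{g-2\gamma}{2}-2(g-\gamma^2-4\gamma-3)-1<\binom{g-2\gamma}{2}.
$$

\noindent Case 2: $g<4\rho$. By Lemma \ref{many} we are done whenever
$$
Q(g):=6\binom{g-2\gamma}{2}-2g(g-1)=g(g-12\gamma-1)+12\gamma^2+6\gamma
$$
is positive. Now $Q$ increases for $g\ge6\gamma+1$, and
$Q(11\gamma+1)=\gamma^2+5\gamma$, $Q(11\gamma)=\gamma^2-5\gamma$. So $Q(g)>0$ if
$g>11\gamma$, and also if $g=11\gamma$ and $\gamma\ge6$. The only pairs allowed
by \eqref{genus} and not yet covered are
$$
(\gamma,g)=(1,11),\quad(4,44),\quad(6,65).
$$
In each of them $g\equiv2\pmod3$, so Lemma \ref{many} bounds $w(H)$ by $35$,
$618$, $1367$ respectively. The corresponding values of $\binom{g-2\gamma}{2}$
are $36$, $630$, $1378$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P4b}]
Lemma \ref{few} gives (i) $\Rightarrow$ (ii). For (ii) $\Rightarrow$ (iii) note
that
$$
\binom{g-2\gamma+2}{2}-\binom{g-2\gamma}{2}=2(g-2\gamma)+1>2\gamma^2.
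$$
Assume (iii). Then $\rho\le\gamma$ by Theorem \ref{P4a}. If $\rho<\gamma$, Lemma
\ref{few} would give $w(H)\ge\binom{g-2\gamma+2}{2}$. Hence $\rho=\gamma$, which
is (i).
\end{proof}

\end{document}
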